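\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Parity}{\mathrm{Parity}}
\newcommand{\edge}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{Parity games and universal trees, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Universal trees, separating automata and universal graphs for parity games have the same minimal size.
This was shown by Czerwi{\'n}ski, Daviaud, Fijalkow, Jurdzi{\'n}ski, Lazi{\'c}, and Parys for the first two notions,
and by Colcombet and Fijalkow for all three.

We give a short self-contained proof, which covers non-deterministic automata.
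The universal tree inside an automaton is obtained by counting reachable states,
and the embeddings into it by one max-min formula.
\end{abstract}

\section{The quasipolynomial barrier and its proofs}

Calude, Jain, Khoussainov, Li, and Stephan~\cite{CJKLS17} showed in 2017 that parity games can be solved in quasipolynomial time,
and other such algorithms soon followed, due to Jurdzi{\'n}ski and Lazi{\'c}~\cite{JL17} and to Lehtinen~\cite{Leh18}.
Boja{\'n}czyk and Czerwi{\'n}ski~\cite{BC18} extracted the notion of separating automata from the first algorithm,
and Fijalkow~\cite{Fij18} that of universal trees from the second.

Czerwi{\'n}ski, Daviaud, Fijalkow, Jurdzi{\'n}ski, Lazi{\'c}, and Parys~\cite{CDFJLP19} proved that the two notions have the same minimal size,
so that the quasipolynomial lower bound for trees applies to automata.
They decompose the state space of the automaton into a tree,
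and establish universality by analysing runs on recursively constructed words.

Colcombet and Fijalkow~\cite{CF18} added a third notion, universal graphs, and gave a second proof.
They saturate a graph by adding edges as long as no odd cycle appears,
verify four axioms for the result, and turn graphs obeying these axioms into trees.
Saturation was then extended to other objectives in~\cite{CF19} and, with Gawrychowski and Ohlmann, in~\cite{CFGO22}.

\vskip1em
This note gives a simpler proof of their result.

\begin{theorem}[\cite{CDFJLP19,CF18}]\label{thm:main}
For all positive integers $n$ and $d$, these three numbers coincide:
\begin{enumerate}
	\item the least number of leaves of an $(n,d)$-universal tree,
	\item the least number of states of an $(n,d)$-separating automaton,
	\item the least number of vertices of an $(n,d)$-universal graph.
\end{enumerate}
The second number is the same for deterministic and non-deterministic automata.
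\end{theorem}

The difficulty lies in getting a universal tree from an automaton or a graph.
For each vertex $v$ and each odd $k$, we count the vertices reachable from $v$ using priorities at most $k$.
This gives one tuple of integers per vertex, and these tuples are the leaves of the tree.
One chain of inequalities, \eqref{eq:chain} below, shows that it is universal.
Thus saturation, the four axioms and the translation back to trees all disappear, and no recursion on the tree takes their place.
The argument never looks at how many runs a word has, so it treats graphs and non-deterministic automata at once.
Unlike saturation, it is specific to parity.

\vskip1em
Several ingredients are borrowed.
Lexicographically ordered tuples are the signatures, or progress measures, of~\cite{EJ91,Jur00}.
Their existence is classical, and reading them as trees is due to~\cite{JL17}.
Sorting a graph by the sizes of reachability sets is folklore.
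From~\cite{CF18} we take the view of trees as graphs and the idea of defining a homomorphism by an extremum over paths.
The automaton of Lemma~\ref{lem:automaton} is that of~\cite{CDFJLP19,CF18}.
Our contribution is the direct argument of Section~\ref{sec:counting}.
Everything we use is proved below.

\section{Graphs and their languages}

Throughout, $n$ and $d$ are fixed, and the \emph{priorities} are $0,\dots,d-1$.
An infinite word of priorities belongs to $\Parity$ when the largest priority occurring infinitely often in it is even.

A \emph{graph} has a finite non-empty set of vertices, whose cardinality is its \emph{size},
and a set of edges $(v,i,v')$ where $i$ is a priority.
We write $L_G(v)$ for the set of infinite words labelling a path of $G$ that starts in $v$,
and $L(G)$ for the union of these sets.
The graph \emph{satisfies parity} when $L(G) \subseteq \Parity$.

A \emph{homomorphism} $\phi : G \to G'$ is a map on vertices such that $(\phi(v),i,\phi(v'))$ is an edge of $G'$
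whenever $(v,i,v')$ is an edge of $G$.
It sends paths to paths, so its existence implies $L(G) \subseteq L(G')$.

\begin{definition}
An $(n,d)$-\emph{universal graph} is a graph satisfying parity
which receives a homomorphism from every graph of size at most $n$ satisfying parity.
\end{definition}

\section{Trees and automata}

\subsection*{Universal trees}

Trees are rooted and ordered, with all leaves at depth $h = \lfloor d/2 \rfloor$, the number of odd priorities.
Their \emph{size} counts the leaves.
An \emph{embedding} is an injective map on nodes preserving the root, the parent relation and the order of siblings.

\begin{definition}
An $(n,d)$-\emph{universal tree} is a tree into which every tree of size at most $n$ embeds.
\end{definition}

The complete $n$-ary tree is an example.
(For $d \ge 2$, asking for size exactly $n$ as in~\cite{CF18} gives the same notion, since one can add leaves to a smaller tree.)

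We describe trees by coordinates.
Index the tuples $x \in \N^h$ by the odd priorities in decreasing order, $x = (\dots,x_5,x_3,x_1)$,
and let $x_{\ge i}$ be the prefix made of the coordinates of index at least $i$.
Tuples of equal length are compared lexicographically.
Any finite non-empty set $T \subseteq \N^h$ is the set of leaves of a tree:
the nodes are the prefixes of elements of $T$, and larger siblings are drawn to the left.
Every tree arises in this way, by numbering the children of each node from right to left.
From now on a tree is such a set.

\subsection*{Trees as graphs}

For $x,y \in \N^h$ and a priority $i$, define
\[
x \edge{i} y \quad\iff\quad
\begin{cases}
x_{\ge i} \ge y_{\ge i} & \text{if $i$ is even,}\\
x_{\ge i} > y_{\ge i} & \text{if $i$ is odd.}
\end{cases}
\]
We regard a tree as the graph on its leaves having an edge $(x,i,y)$ whenever $x \edge{i} y$.
Taking prefixes preserves $\ge$, hence
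\begin{equation}\label{eq:monotone}
x' \ge x \edge{i} y \ge y' \quad\implies\quad x' \edge{i} y'.
\end{equation}

\begin{fact}\label{fact:parity}
Every tree satisfies parity.
\end{fact}

\begin{proof}
Suppose that the largest priority $i$ occurring infinitely often on a path is odd.
From some point on all priorities are at most $i$.
Then the prefix $x_{\ge i}$ of the current leaf $x$ never increases, and it decreases at each occurrence of $i$.
This is impossible in a finite tree.
\end{proof}

\begin{fact}\label{fact:embedding}
A tree $t$ embeds into a tree $T$ if and only if there is a homomorphism $t \to T$.
\end{fact}

\begin{proof}
An embedding preserves ancestors and the order of each level, so it preserves the relations $\edge{i}$.
Conversely, for odd $k$, the inequality $x_{\ge k} > y_{\ge k}$ means $x \edge{k} y$,
and the equality $x_{\ge k} = y_{\ge k}$ means $x \edge{k-1} y \edge{k-1} x$.
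A homomorphism $\phi$ preserves both, so $x_{\ge k} \mapsto \phi(x)_{\ge k}$ is well defined and strictly increasing on each level.
Sending also root to root, we get a map on nodes that respects parents, hence an embedding.
\end{proof}

\subsection*{Separating automata}

An \emph{automaton} is a graph, whose vertices are called states, together with a set of initial states.
A \emph{run} is a path from an initial state, and an infinite word is \emph{accepted} when it labels a run.
The automaton is \emph{deterministic} when it has one initial state and at most one edge of each priority leaves each state.
Let $\Parity_n$ be the union of the languages $L(G)$ over the graphs $G$ of size at most $n$ satisfying parity.

\begin{definition}
An $(n,d)$-\emph{separating automaton} is an automaton that accepts every word of $\Parity_n$ and no word outside $\Parity$.
\end{definition}

\section{The counting technique}\label{sec:counting}

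Let $G$ be a graph.
For a vertex $v$ and an odd priority $k$, let $R_k(v)$ be the set of vertices reachable from $v$
by a possibly empty path whose priorities are all at most $k$.
Put
\[
r(v) = \bigl(\dots,|R_5(v)|,|R_3(v)|,|R_1(v)|\bigr) \in \N^h,
\qquad
T_G = \set{r(v) : v \text{ vertex of } G}.
\]
Then $T_G$ is a tree, and its size is at most that of $G$.

\begin{theorem}\label{thm:counting}
If $G$ satisfies parity, then
\begin{enumerate}
	\item $r$ is a homomorphism $G \to T_G$,
	\item every tree $t$ with $L(t) \subseteq L(G)$ embeds into $T_G$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $(v,i,v')$ be an edge.
For every odd $k \ge i$ we have $R_k(v) \supseteq R_k(v')$.
If $i$ is odd, the inclusion is strict for $k = i$.
Indeed $v \in R_i(v)$, whereas $v \in R_i(v')$ would close a cycle with largest priority $i$,
and repeating this cycle would violate parity.
So $r(v)_{\ge i}$ is at least $r(v')_{\ge i}$ in every coordinate, and differs from it if $i$ is odd.
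Hence $r(v) \edge{i} r(v')$.

\medskip
2. For a word $w \in L(G)$ and a leaf $x$ of $t$, define
\[
m(w) = \min \set{r(v) : w \in L_G(v)},
\qquad
\phi(x) = \max \set{m(w) : w \in L_t(x)}.
\]
Since $0^\omega \in L_t(x) \subseteq L(G)$, both are extrema of non-empty subsets of the finite set $T_G$.

Let $(x,i,y)$ be an edge of $t$, and choose $w \in L_t(y)$ with $m(w) = \phi(y)$.
The word $iw$ belongs to $L_t(x)$, so it labels a path of $G$ starting in a vertex $v$ with $r(v) = m(iw)$.
Let $(v,i,v')$ be the first edge of this path, so that $w \in L_G(v')$.
Using the first item for the arrow, we get
\begin{equation}\label{eq:chain}
\phi(x) \;\ge\; m(iw) \;=\; r(v) \;\edge{i}\; r(v') \;\ge\; m(w) \;=\; \phi(y).
\end{equation}
By~\eqref{eq:monotone}, $\phi(x) \edge{i} \phi(y)$.
Thus $\phi : t \to T_G$ is a homomorphism, and Fact~\ref{fact:embedding} applies.
\end{proof}

Taking the two extrema in opposite directions is what handles non-determinism:
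we consider the best path for the worst word.\footnote{The adaptation to non-deterministic automata sketched in~\cite{CF18}
takes the worst state over all runs, and this does not suffice.
Add to an automaton a dead-end state, entered from every other state on every letter.
The language is unchanged, but every vertex with an incoming edge is now sent to the new state.
The non-deterministic statement itself is also proved in~\cite{CDFJLP19,CFGO22}.}

\section{The three constructions}

Theorem~\ref{thm:main} follows from three constructions, none of which increases the size.
\begin{itemize}
	\item A universal graph, or any separating automaton, yields a universal tree.
	\item A universal tree yields a universal graph.
	\item A universal tree yields a deterministic separating automaton.
\end{itemize}

\subsection*{From a graph or an automaton to a tree}

\begin{lemma}\label{lem:tree}
Let $G$ be an $(n,d)$-universal graph, or the part of an $(n,d)$-separating automaton reachable from its initial states.
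Then $T_G$ is an $(n,d)$-universal tree.
\end{lemma}

\begin{proof}
In both cases $\Parity_n \subseteq L(G) \subseteq \Parity$.
For a universal graph this follows from the definition, as homomorphisms send paths to paths.
For an automaton, $L(G)$ is the set of suffixes of accepted words, and $\Parity$ is closed under suffixes.

A tree $t$ of size at most $n$ satisfies parity by Fact~\ref{fact:parity}, so $L(t) \subseteq \Parity_n \subseteq L(G)$.
By the second item of Theorem~\ref{thm:counting}, it embeds into $T_G$.
\end{proof}

\subsection*{From a tree to a graph}

\begin{lemma}\label{lem:graph}
An $(n,d)$-universal tree $T$ is an $(n,d)$-universal graph.
\end{lemma}

\begin{proof}
It satisfies parity by Fact~\ref{fact:parity}.
Let $G$ be a graph of size at most $n$ satisfying parity.
The tree $T_G$ has size at most $n$, so it embeds into $T$.
The first item of Theorem~\ref{thm:counting} and Fact~\ref{fact:embedding} give homomorphisms $G \to T_G \to T$.
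\end{proof}

\subsection*{From a tree to an automaton}

Given an $(n,d)$-universal tree $T$, let $\A$ be the following deterministic automaton on its leaves.
It starts in the largest leaf.
On reading $i$ in state $x$, it moves to the largest $y \in T$ such that $x \edge{i} y$, if there is one.

\begin{lemma}\label{lem:automaton}
This construction gives an $(n,d)$-separating automaton.
\end{lemma}

\begin{proof}
Runs of $\A$ are paths of $T$, so accepted words are in $\Parity$ by Fact~\ref{fact:parity}.

By Lemma~\ref{lem:graph}, a finite or infinite path in a graph of size at most $n$ satisfying parity
has the same label as some path $x_0 \edge{i_0} x_1 \edge{i_1} \cdots$ of $T$.
We show that $\A$ has a run $z_0,z_1,\dots$ with this label such that $z_j \ge x_j$ for all $j$.
The initial state satisfies $z_0 \ge x_0$.
If $z_j \ge x_j$, then $z_j \edge{i_j} x_{j+1}$ by~\eqref{eq:monotone},
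so $z_{j+1}$ exists and is at least $x_{j+1}$.
In particular $\A$ accepts every word of $\Parity_n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
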